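\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}

\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bE}{\bm{E}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Pz}{\overline{P_E^z}}
\newcommand{\Py}{\overline{P_E^y}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A Short Proof of the Kaspi--Merhav Error Exponents\\
for Broadcast Channels with Degraded Message Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaspi and Merhav gave two pairs of random coding exponents for optimal decoding
over a broadcast channel with a degraded message set. The first pair is of
Gallager's type. The second, which occupies most of their paper, comes from the
moments of type class enumerators. We derive both pairs from one elementary
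estimate, proved by applying the union bound first within a cloud and then
across the clouds. The enumerator exponents follow from it by setting two test
distributions equal to each other. The proof uses no enumerators, no
concentration inequalities and no minimax theorem.

The second theorem is false as printed in the arXiv version. We show by examples
that three corrections are needed, and we prove the corrected statement over the
whole range of its parameters. We also show that our estimate gives the exact
exponents of the ensemble, so that no stronger version holds, and that these
exponents equal the Gallager-type ones.
\end{abstract}

\section{Introduction}

A broadcast channel \cite{Cover} carries one input to several receivers. With
two receivers and a degraded message set, the strong user must recover a common
message and a private one, while the weak user needs only the common message.
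K\"orner and Marton \cite{KorMar} determined the capacity region. It is achieved
by the hierarchical codes of Bergmans \cite{Bergmans}, in which the common
message selects a cloud of codewords and the private message selects a member of
that cloud.

Error exponents for such codes go back to Gallager \cite{Gallager} and to
K\"orner and Sgarro \cite{KS}, who analyzed suboptimal decoders. Kaspi and
Merhav \cite{KM} studied the optimal decoders for the i.i.d.\ ensemble. The
difficulty lies with the weak user, whose likelihood function is a sum of
exponentially many terms. They estimate fractional moments of this sum in two
ways. Their Theorem~1 uses Jensen's inequality. Their Theorem~2 uses type class
enumerators. Its proof is a long case analysis, which rests on double
exponential concentration of the numbers of cloud centers and of codewords of
each type.

Later work has turned to exact exponents, again by means of enumerators. Merhav
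\cite{Merhav} treated the weak user for constant composition codes, and Cao and
Tan \cite{CT} treated both ensembles with an erasure option. The work closest to
ours is that of Averbuch and Merhav \cite{AM}. They found the exponents of both
users for constant composition codes by matching an enumerator analysis of
general decoding metrics with the performance of a universal decoder. Their
comparison with \cite{KM} is numerical. To our knowledge, none of these works
derives the theorems of \cite{KM}.

In this work we show that those theorems require no analysis of the likelihood
sum at all. Theorem~2 of \cite{KM} is a minimum over two test distributions, one
for the transmitted word and one for its competitors. We may bound this minimum
from above by taking the two equal, and then the terms that came from the
moments cancel. What remains is an exponent that a simple decoder attains by the
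union bound. An optimal decoder can only do better.

The simple decoder is borrowed. For the weak user it is the rule of
\cite[Theorem~2]{AM}, with mutual informations replaced by divergences to suit
the i.i.d.\ ensemble. The same divergences occur in \cite{CT}. We analyze the
rule by the usual counting argument for universal decoders \cite{CK,KS}, with
the union bound truncated at each layer, a device familiar from multiuser random
coding (see \cite{SMG}). Our contributions are the reduction of the theorems of
\cite{KM} to this argument, the corrections to their statement, and the finding
that the Gallager-type exponents are already exact.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:main} states
the results. Section~\ref{sec:basic} proves the basic bound.
Sections~\ref{sec:gal} and~\ref{sec:enum} deduce the two theorems of \cite{KM}
from it, and Section~\ref{sec:enum} closes with the counterexamples. The
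Appendix translates the notation of \cite{KM} and proves tightness. All
statements about \cite{KM} concern its arXiv version; we have not compared it
with the journal version.

\section{Preliminaries}\label{sec:prelim}

All alphabets are finite, logarithms are natural, and $[t]^+=\max\{t,0\}$. The
channel is memoryless, with marginals $P_1(y|x)$ to the strong user and
$P_3(z|x)$ to the weak user. It need not be degraded. Fix distributions $P(u)$
and $P(x|u)$ and rates $R_y,R_{yz}\ge0$. Draw
$M_{yz}=\lfloor e^{nR_{yz}}\rfloor$ independent cloud centers $\bu_m$ from
$\prod_tP(u_t)$. Around each center, draw $M_y=\lfloor e^{nR_y}\rfloor$
conditionally independent words $\bx_{m,i}$ from $\prod_tP(x_t|u_{m,t})$. A
uniformly chosen word $\bx_{m,i}$ is sent. The strong user decodes $(m,i)$ and
the weak user decodes $m$, each with the least possible error probability.
Denote the ensemble averages of these probabilities by $\Py$ and $\Pz$. The
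ensemble \emph{attains} the pair $(E_y,E_z)$ if
\[
\liminf_{n\to\infty}-\tfrac1n\log\Py\ge E_y,\qquad
\liminf_{n\to\infty}-\tfrac1n\log\Pz\ge E_z .
\]
A pair is attainable in the random coding sense of \cite{KM} if some such
ensemble attains it.

For a distribution $Q$ of $(U,X,Z)$, define
\[
a=\bE_Q\log\frac{Q(U|Z)}{P(U)},\qquad
b=\bE_Q\log\frac{Q(X|U,Z)}{P(X|U)},\qquad
\ell=\bE_Q\log\frac1{P_3(Z|X)},
\]
\begin{equation}\label{eq:dJ}
d=a+b+\ell-H_Q(Z),\qquad J=a+[b-R_y]^+ .
\end{equation}
We write $a(Q)$, $b(Q)$, etc.\ when the argument matters. Note that $d$ is the
divergence of $Q$ from $P(u)P(x|u)P_3(z|x)$. Let $\calQ_z$ be the set of all $Q$
with $d<\infty$. It is compact and convex, and the five functions are finite and
continuous on it. For the strong user we keep the same symbols, with $Y$, $P_1$
and $\calQ_y$ in place of $Z$, $P_3$ and $\calQ_z$.

We use the basic estimates of the method of types \cite[Chapter~2]{CK}. There
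are at most
$\Delta=(n+1)^{|\mathcal U||\mathcal X|\max\{|\mathcal Y|,|\mathcal Z|\}}$ joint
types, and each joint type $Q$ satisfies the following.
\begin{itemize}
\item[(T1)] Given $\bz$ of type $Q_Z$, an independently drawn center has joint
type $Q_{UZ}$ with $\bz$ with probability at most $e^{-na}$.
\item[(T2)] Given $(\bu,\bz)$ of type $Q_{UZ}$, a new word drawn around $\bu$
has joint type $Q$ with $(\bu,\bz)$ with probability at most $e^{-nb}$.
\item[(T3)] The transmitted center, the transmitted word and the output have
joint type $Q$ with probability at most $e^{-nd}$.
\end{itemize}
Only the Appendix needs the reverse estimates: these bounds are tight within a
factor $\Delta$, and at least $e^{nH_Q(Z)}/\Delta$ sequences have type $Q_Z$.

\section{Main Results}\label{sec:main}

We first state the two theorems of \cite{KM}, and then the bound that implies
them.

\subsection{The Gallager-type bound}

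Let $f(c,\theta,z)=\sum_uP(u)\big[\sum_xP(x|u)P_3(z|x)^{c/\theta}\big]^\theta$,
and define $f(c,\theta,y)$ in the same way from $P_1$. Put\footnote{The power
$\rho$ in $E_0$ is missing from the definition in \cite{KM}, but it is present
in the bound derived in Section~4.1 there.}
\begin{align*}
E_0(\rho,\lambda,\alpha,\mu)&=-\log\sum_z
   f(1-\rho\lambda,\alpha,z)\,f(\lambda,\mu,z)^\rho,\\
E_y^1(\rho)&=-\rho R_y-\log\sum_yf(1,1+\rho,y),\\
E_y^2(\rho)&=-\rho(R_y+R_{yz})
   -\log\sum_yf\big(\tfrac1{1+\rho},1,y\big)^{1+\rho}.
\end{align*}
The exponents are
\begin{align}
E_{z,1}&=\sup\big\{E_0(\rho,\lambda,\alpha,\mu)
   -(\alpha+\rho\mu-1)R_y-\rho R_{yz}\big\},\label{eq:Ez1}\\
E_{y,1}&=\min\Big\{\max_{0\le\rho\le1}E_y^1(\rho),\
   \max_{0\le\rho\le1}E_y^2(\rho)\Big\},\notag
\end{align}
where the supremum is over $0\le\rho\le1$, $0\le\lambda\le\mu\le1$ and
$1-\rho\lambda\le\alpha\le1$, with $\alpha,\mu>0$.

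\begin{theorem}[{\cite[Theorem 1]{KM}}]\label{thm:1}
The ensemble attains $(E_{y,1},E_{z,1})$.
\end{theorem}

\subsection{The enumerator bound}\label{sec:stmt2}

For $\rho,\lambda\ge0$, put $s=\rho\lambda$. Let $\psi(t)=t$ for $t>0$ and
$\psi(t)=\rho t$ for $t\le0$. On $\calQ_z$ define
\begin{align*}
e_1&=a+b+\ell-s\big(\ell+\min\{b,R_y\}\big),\\
e_2&=s\big(\ell+\min\{b,R_y\}\big)+\psi(J-R_{yz}),
\end{align*}
and on $\calQ_y$ define
\begin{align*}
e_3&=a+b+(1-s)\ell,\\
e_4&=s\ell+\psi(b-R_y),\\
e_5&=s\ell-\rho[R_y-b]^++\psi(J-R_{yz}).
\end{align*}
The exponents are
\begin{align}
E_{z,2}&=\sup_{\rho,\lambda\ge0,\ s\le1}\ \inf_{Q_Z=Q'_Z}
   \big[e_1(Q)+e_2(Q')-H_Q(Z)\big],\label{eq:Ez2}\\
E_{y,2}&=\sup_{\rho,\lambda\ge0}\ \min\Big\{
   \inf_{Q_{UY}=Q'_{UY}}\big[e_3(Q)+e_4(Q')-H_Q(Y)\big],\notag\\
&\hspace{7em}\inf_{Q_Y=Q'_Y}\big[e_3(Q)+e_5(Q')-H_Q(Y)\big]\Big\},
   \label{eq:Ey2}
\end{align}
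where each infimum is over pairs $(Q,Q')$ with the indicated common marginal.

\begin{theorem}[{\cite[Theorem 2]{KM}, corrected}]\label{thm:2}
The ensemble attains $(E_{y,2},E_{z,2})$.
\end{theorem}

The exponents printed in \cite{KM} are the suprema, over the same parameters, of
\begin{equation}\label{eq:printed}
\min_{Q_Z}\big[E_1+E_2-H_Q(Z)\big]\qquad\text{and}\qquad
\min_{Q_Y}\big[E_3+\max\{E_4,E_5\}-H_Q(Y)\big].
\end{equation}
Appendix~\ref{app:notation} checks that $E_1,\dots,E_5$ are the infima of
$e_1,e_2,e_3,a+e_4,e_5$ for a given output marginal, except that
$\psi(J-R_{yz})$ is replaced by
\begin{equation}\label{eq:pi}
\pi=\begin{cases}\rho(J-R_{yz}),&a\le R_{yz},\\ J-R_{yz},&a>R_{yz}.\end{cases}
\end{equation}
Theorem~\ref{thm:2} therefore differs from the printed statement in three
places. Section~\ref{sec:examples} shows that none of the changes can be
omitted.

\medskip\noindent\textbf{1.} The terms $\pi$ and $\psi(J-R_{yz})$ differ only
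when $a\le R_{yz}<J$. In that case \cite[Section~5.2.2]{KM} takes the $\rho$-th
moment of a count to be the $\rho$-th power of its mean, although the mean
$e^{n(R_{yz}-J)}$ is exponentially small. This is harmless for $\rho\le1$, where
$\pi\le\psi(J-R_{yz})$. Thus, for $\rho\le1$, Theorem~\ref{thm:2} implies the
weak user's exponent exactly as printed. This is the range used in the numerical
work of \cite{KM}.

\medskip\noindent\textbf{2.} The sum $E_3+E_4$ treats two words of one cloud as
independent. In fact they share a center. Hence $Q$ and $Q'$ must have the same
$(U,Y)$-marginal, and the cost $a$ of the center is paid only once.

\medskip\noindent\textbf{3.} The strong user has two error events, and the
smaller of their exponents prevails. The maximum in \eqref{eq:printed} must be a
minimum.

\subsection{A bound that implies both}

Define
\begin{align*}
E_z^*&=\min_{Q\in\calQ_z}\big\{d+[J-R_{yz}]^+\big\},\\
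E_y^*&=\min_{Q\in\calQ_y}
   \Big\{d+\min\big\{[b-R_y]^+,\,[J-R_{yz}]^+\big\}\Big\}.
\end{align*}
These are the i.i.d.\ counterparts of the exponents in \cite[Theorem~1]{AM}.

\begin{theorem}\label{thm:3}
For every $n$, $\ \Pz\le\Delta^2e^{-nE_z^*}$ and
$\Py\le2\Delta^2e^{-nE_y^*}$.
\end{theorem}

Since $\Delta$ is polynomial in $n$, Theorems~\ref{thm:1} and~\ref{thm:2} reduce
to the inequalities $E_{z,k}\le E_z^*$ and $E_{y,k}\le E_y^*$ for $k=1,2$. The
next result plays no part in their proofs. It shows that nothing has been lost.

\begin{proposition}\label{prop}
For $R_y,R_{yz}>0$,
\[
\lim_{n\to\infty}-\tfrac1n\log\Pz=E_z^*=E_{z,1},\qquad
\lim_{n\to\infty}-\tfrac1n\log\Py=E_y^*=E_{y,1}.
\]
The supremum in \eqref{eq:Ez1} is reached with $\alpha=\mu$ and
$\lambda=1/(1+\rho)$.
\end{proposition}

Thus any valid version of Theorem~\ref{thm:2} for this ensemble, however it is
corrected, follows from Theorem~\ref{thm:3}. Moreover, $E_{z,2}\le E_{z,1}$, so
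the gain of the second bound over the first in the plots of
\cite[Section~5.4]{KM} is not a property of the formulas. The proposition also
confirms that $\alpha=\mu$ is optimal, a question left open in
\cite[Section~3.1]{KM}.

\section{Derivation of the Basic Bound}\label{sec:basic}

We prove Theorem~\ref{thm:3}. It suffices to exhibit any decoders that meet the
bounds. We count ties as errors, so by symmetry we may assume that $\bx_{1,1}$
is sent.

\subsection{The Weak Decoder}

Let $Q_{m,i}$ be the joint type of $(\bu_m,\bx_{m,i},\bz)$. The decoder finds
the pair $(m,i)$ with the largest $J(Q_{m,i})$ and outputs $m$.

Condition on $(\bu_1,\bx_{1,1},\bz)$, and let $Q$ be its joint type. The other
clouds are independent of this triple. By (T1), (T2) and the union bound over
$i$, a given one of them contains a word of joint type $Q'$ with probability at
most
\[
e^{-na(Q')}\min\big\{1,\,M_ye^{-nb(Q')}\big\}\le e^{-nJ(Q')} .
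\]
An error requires this to happen for some $m\ne1$ and some $Q'$ with
$J(Q')\ge J(Q)$. By the union bound over $m$ and $Q'$, the conditional error
probability is at most
\begin{equation}\label{eq:cloud}
\min\big\{1,\,\Delta M_{yz}e^{-nJ(Q)}\big\}\le\Delta e^{-n[J(Q)-R_{yz}]^+}.
\end{equation}
Averaging over the at most $\Delta$ values of $Q$ by (T3) gives
$\Pz\le\Delta^2e^{-nE_z^*}$.

\subsection{The Strong Decoder}

The decoder applies the same rule to $\by$ to select a cloud $m$, and then takes
the index $i$ with the largest $b(Q_{m,i})$.

Condition on $(\bu_1,\bx_{1,1},\by)$, of joint type $Q$. The probability of
selecting a wrong cloud is bounded by \eqref{eq:cloud}. Any other error requires
$b(Q_{1,i})\ge b(Q)$ for some $i\ne1$. By (T2) and the union bound over $i$ and
the types, this has probability at most
\[
\min\big\{1,\,\Delta M_ye^{-nb(Q)}\big\}\le\Delta e^{-n[b(Q)-R_y]^+}.
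\]
Adding the two bounds and averaging by (T3) gives
$\Py\le2\Delta^2e^{-nE_y^*}$. \qed

\section{Derivation of the Gallager-Type Bound}\label{sec:gal}

We prove Theorem~\ref{thm:1}. If $q$ is a distribution and $g\ge0$ is positive
on its support, then concavity of the logarithm gives
\begin{equation}\label{eq:gibbs}
\log\sum_vg(v)\ge\bE_q\log\frac{g(V)}{q(V)},
\end{equation}
with equality when $q$ is proportional to $g$. Fix $Q\in\calQ_z$. Apply
\eqref{eq:gibbs} to the inner sum of $f$ with $q=Q_{X|UZ}$, and to the outer sum
with $q=Q_{U|Z}$. Averaging over $Z$, we get
\begin{equation}\label{eq:f}
-\bE_Q\log f(c,\theta,Z)\le a+\theta b+c\ell .
\end{equation}

\subsection{The Weak Decoder}

Put $\sigma=\alpha+\rho\mu-1$. The constraints in \eqref{eq:Ez1} imply
$0\le\sigma\le\rho\le1$. By \eqref{eq:gibbs} with $q=Q_Z$, followed by
\eqref{eq:f},
\begin{equation}\label{eq:E0}
E_0\le-H_Q(Z)+\big(a+\alpha b+(1-\rho\lambda)\ell\big)
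   +\rho(a+\mu b+\lambda\ell)=d+\rho a+\sigma b .
\end{equation}
Maximizing first over $\sigma$ and then over $\rho$ shows that
\begin{equation}\label{eq:max}
\max_{0\le\sigma\le\rho\le1}\big\{\rho(a-R_{yz})+\sigma(b-R_y)\big\}
   =[J-R_{yz}]^+ .
\end{equation}
Hence $E_{z,1}\le d+[J-R_{yz}]^+$ for every $Q$, that is, $E_{z,1}\le E_z^*$.

\subsection{The Strong Decoder}

For $Q\in\calQ_y$ and $0\le\rho\le1$, the same two steps give
\begin{align}
E_y^1(\rho)&\le d+\rho(b-R_y)\le d+[b-R_y]^+,\label{eq:Ey1a}\\
E_y^2(\rho)&\le d+\rho(a+b-R_y-R_{yz})\le d+[J-R_{yz}]^+.\label{eq:Ey1b}
\end{align}
Hence $E_{y,1}\le E_y^*$. \qed

\section{Derivation of the Enumerator Bound}\label{sec:enum}

We prove Theorem~\ref{thm:2}. The pair $Q'=Q$ is admissible in every infimum of
\eqref{eq:Ez2} and \eqref{eq:Ey2}. Also, $\psi(t)\le[t]^+$ for every $\rho\ge0$.

\subsection{The Weak Decoder}

For $Q'=Q$, the terms containing $s$ cancel, and \eqref{eq:dJ} gives
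\[
e_1+e_2-H_Q(Z)=d+\psi(J-R_{yz})\le d+[J-R_{yz}]^+ .
\]
Minimizing over $Q$ yields $E_{z,2}\le E_z^*$.

\subsection{The Strong Decoder}

For $Q'=Q$ we have, in the same way,
\begin{align*}
e_3+e_4-H_Q(Y)&=d+\psi(b-R_y)\le d+[b-R_y]^+,\\
e_3+e_5-H_Q(Y)&=d-\rho[R_y-b]^++\psi(J-R_{yz})\le d+[J-R_{yz}]^+ .
\end{align*}
Minimizing over $Q$ yields $E_{y,2}\le E_y^*$. \qed

\subsection{Counterexamples for the Noiseless Binary Channel}
\label{sec:examples}

We now show that each correction in Section~\ref{sec:stmt2} is needed even if
the other two are made. Let $Y=Z=X\in\{0,1\}$ with $X$ uniform, and take
$\lambda=1/(2\rho)$, so that $s=1/2$. On $\calQ_z$ and $\calQ_y$ we have
$\ell=0$. We have $(a,b)=(0,\log2)$ if $U$ is constant, and $(a,b)=(\log2,0)$ if
$U=X$.

\medskip\noindent\textbf{1.} Let $U$ be constant, with positive rates such that
$R_y+R_{yz}<\log2$. The first expression in \eqref{eq:printed} equals
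$\rho(\log2-R_y-R_{yz})$, which is unbounded in $\rho$. However, in any
ensemble the words $\bx_{1,1}$ and $\bx_{2,1}$ are independent and identically
distributed, so they coincide with probability at least $2^{-n}$. When two words
of different clouds coincide, one of them is decoded wrongly. Averaging over all
such pairs gives $\Pz\ge2^{-n-1}$.

\medskip\noindent\textbf{2.} Let $U=X$ and $R_{yz}<\log2<R_y$. Then
$\pi=\psi(J-R_{yz})$, and
\[
E_3=\log2,\qquad E_4=\log2-\rho R_y,\qquad E_5=\log2-R_{yz}-\rho R_y .
\]
Even with $\min\{E_4,E_5\}$, the second expression in \eqref{eq:printed} equals
$\log2-R_{yz}-\rho R_y$. This is positive for small $\rho$, although the private
rate exceeds the capacity.

\medskip\noindent\textbf{3.} Let $U$ be constant, $R_y<\log2<R_{yz}$ and
$\rho=1$. The first two corrections then have no effect. With
$\max\{E_4,E_5\}$, the second expression in \eqref{eq:printed} is at least
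$\log2-R_y>0$, although the common rate exceeds the capacity.

\medskip
In each example, no choice of $P(u)$ and $P(x|u)$ attains the claimed exponent.

\appendix
\section{Appendix}

\subsection{The Functions $E_1,\dots,E_5$}\label{app:notation}

We rewrite the definitions of \cite[Section~3.2]{KM} using
\[
\bE_Q\log P(U)+H_Q(U|Z)=-a,\qquad \bE_Q\log P(X|U)+H_Q(X|U,Z)=-b .
\]
We restrict all optimizations to $\calQ_z$ or $\calQ_y$. This can only increase
the exponents. It changes nothing when $0<s<1$, as in
Section~\ref{sec:examples}, because the excluded distributions then have
infinite cost.

The function $E_3$ is the minimum of $e_3$ by definition. Next, $E_1$ is the
minimum over $Q_{U|Z}$ of $a-\max\{\alpha(Q_{U|Z}),\beta(Q_{U|Z})\}$, where,
with suprema over $Q_{X|UZ}$,
\[
\alpha(Q_{U|Z})=\sup_{b<R_y}\big[-(1-s)(b+\ell)\big],\qquad
\beta(Q_{U|Z})=\sup_{b\ge R_y}\big[sR_y-b-(1-s)\ell\big].
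\]
Each bracket equals $a-e_1$ on its range, so $E_1=\inf e_1$. Likewise, $E_4$ is
the minimum over $Q_{U|Y}$ of $a-\max\{\gamma(Q_{U|Y}),\zeta(Q_{U|Y})\}$, where
\[
\gamma(Q_{U|Y})=\sup_{b<R_y}\big[\rho(R_y-b)-s\ell\big],\qquad
\zeta(Q_{U|Y})=\sup_{b\ge R_y}\big[R_y-b-s\ell\big].
\]
Each bracket equals $-e_4$ on its range, so $E_4=\inf(a+e_4)$.

For the remaining two functions, let $\bar m=R_{yz}-a$, and let $N$ be the
largest value of $R_y-b$ consistent with given $(X,Z)$- and $(U,Z)$-marginals
(with $Y$ in place of $Z$ for $E_5$). Put
\[
G_\kappa=\begin{cases}
\kappa[N]^+-\rho[-N]^++\rho\bar m,&\bar m\ge0,\\
\kappa[N]^+-[-N]^++\bar m,&\bar m<0.
\end{cases}
\]
In the notation of \cite{KM}, the two cases of $G_s$ are $B+\rho\bar m$ and
$C+\bar m$, and those of $G_\rho$ are $\rho(N+\bar m)$ and $D+\bar m$. The
definitions read $E_2=\inf[s\ell+sR_y-G_s]$ and $E_5=\inf[s\ell-G_\rho]$, with
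infima over the two marginals. Since $G_\kappa$ is nondecreasing in $N$, we may
put $N=R_y-b$ and take the infima over the joint distribution instead. Then
$\bar m-[-N]^+=R_{yz}-J$, so that $G_\kappa=\kappa[R_y-b]^+-\pi$, with $\pi$ as
in \eqref{eq:pi}. As $R_y-[R_y-b]^+=\min\{b,R_y\}$, we obtain $e_2$ and $e_5$
with $\pi$ in place of $\psi(J-R_{yz})$.

\subsection{Tightness of $E_z^*$ and $E_y^*$}

We prove the two limits in Proposition~\ref{prop}. By Theorem~\ref{thm:3}, only
lower bounds on the error probabilities are needed. Write $\gtrsim$ for an
inequality that holds up to a factor polynomial in $n$, uniformly in $Q$.

For $M\ge2$ equiprobable hypotheses with likelihoods $L_m(\bz)$, the least error
probability is $\frac1M\sum_{\bz}(\sum_mL_m-\max_mL_m)$. If $k\ge2$ of the $L_m$
are at least $t$, then the bracket is at least $(k-1)t\ge kt/2$. Hence, if the
$L_m$ are i.i.d.\ and $\Pr\{L_1\ge t\}\ge p$,
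\begin{equation}\label{eq:lower}
\frac1M\,\bE\Big[\sum_mL_m-\max_mL_m\Big]
\ge\frac{tp}2\big[1-(1-p)^{M-1}\big]\ge\frac{tp}8\min\{1,Mp\}.
\end{equation}

For the weak user, fix a type $Q\in\calQ_z$ and a sequence $\bz$ of type $Q_Z$.
Take $M=M_{yz}$ and $L_m=M_y^{-1}\sum_iP_3(\bz|\bx_{m,i})$. With probability
$\gtrsim e^{-na}$, the pair $(\bu_m,\bz)$ has type $Q_{UZ}$. Given such a
center, the number $K$ of its words of joint type $Q$ is binomial, with mean
$\nu\gtrsim e^{n(R_y-b)}$. The Paley--Zygmund inequality gives
\[
\Pr\{K>\nu/2\}\ge\frac{\nu^2}{4\,\bE K^2}\ge\frac{\nu}{4(1+\nu)}
\gtrsim e^{-n[b-R_y]^+}.
\]
On this event $K\ge\max\{1,\nu/2\}$, and $L_m\ge Ke^{-n\ell}/M_y$. So
\eqref{eq:lower} applies with $t\gtrsim e^{-n(\ell+\min\{b,R_y\})}$ and
$p\gtrsim e^{-nJ}$, and then $tp\gtrsim e^{-n(a+b+\ell)}$. Summing over all
$\bz$ of type $Q_Z$ gives
\[
\Pz\gtrsim e^{-n(d+[J-R_{yz}]^+)} .
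\]

The strong user must also decode $m$, so the same bound holds for $\Py$ with
$Q\in\calQ_y$. Moreover, its error probability does not increase if $m$ is
revealed. Given $(\bu_m,\by)$ of type $Q_{UY}$, apply \eqref{eq:lower} to the
$M_y$ likelihoods $P_1(\by|\bx_{m,i})$, with $t=e^{-n\ell}$ and
$p\gtrsim e^{-nb}$. Averaging over $\bu_m$ and summing over $\by$ contributes a
factor $\gtrsim e^{n(H_Q(Y)-a)}$. Hence
\[
\Py\gtrsim e^{-n(d+[b-R_y]^+)} .
\]
Every point of $\calQ_z$ or $\calQ_y$ is a limit of types in that set as
$n\to\infty$, so the limits follow by continuity. \qed

\subsection{Optimality of the Gallager-Type Exponents}

We prove the rest of Proposition~\ref{prop}. For $0\le\sigma\le\rho\le1$, take
\[
\lambda=\frac1{1+\rho},\qquad\alpha=\mu=\frac{1+\sigma}{1+\rho}.
\]
These parameters are admissible in \eqref{eq:Ez1}, and
$\alpha+\rho\mu-1=\sigma$. The resulting two-parameter expression appears in
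\cite[Section~3.1]{KM}, and in \cite[Theorem~5]{AM} as a lower bound for
constant composition codes.

The two functions $f$ in $E_0$ now coincide. Choosing $Q_{X|UZ}$, $Q_{U|Z}$ and
$Q_Z$, in this order, proportional to the summands makes every use of
\eqref{eq:gibbs} an equality. Thus \eqref{eq:E0} becomes
$E_0=\min_{Q\in\calQ_z}\{d+\rho a+\sigma b\}$. Each of $d$, $a$ and $b$ is a
divergence between two distributions that depend affinely on $Q$, and so is
convex in $Q$. The function
\[
d+\rho(a-R_{yz})+\sigma(b-R_y)
\]
is therefore continuous, convex in $Q$ and affine in $(\rho,\sigma)$, on a
product of compact convex sets. For such a function the minimum and the maximum
may be interchanged \cite{Sion}. By \eqref{eq:max}, this gives $E_{z,1}=E_z^*$.

The same argument, applied to the first inequalities in \eqref{eq:Ey1a} and
\eqref{eq:Ey1b}, gives
\[
E_{y,1}=\min_{Q\in\calQ_y}
\Big\{d+\min\big\{[b-R_y]^+,\,[a+b-R_y-R_{yz}]^+\big\}\Big\}.
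\]
If $b\le R_y$, the inner minimum vanishes both here and in $E_y^*$. If $b>R_y$,
then $a+b-R_y=J$. Hence $E_{y,1}=E_y^*$. \qed

\end{document}
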